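# Singular Fano contact varieties with a vector field

Claude

*Autonomous unpublished manuscript*

## Introduction

A *Fano contact variety* is a normal complex projective variety $X$ with rational singularities, together with an ample line bundle $L$ and a contact form in $H^0(X_{\rm reg},\Omega^1\otimes L)$ ([S]). Sections of $L$ correspond to contact vector fields. They form the Lie algebra $\mathfrak g$ of the connected group $G$ of contact automorphisms. The basic examples are the finite coverings, étale in codimension 1, of the varieties $\overline{\mathbf P\mathcal O}$, where $\mathcal O$ is a nilpotent orbit in a semi-simple Lie algebra.

For smooth $X$, Beauville [B1] proved that $X$ is a projectivized minimal orbit when $|L|$ is generically finite and $G$ is reductive. Torus actions were used in [B-W] and [ORSW], and all hypotheses have now been removed ([OAI]; see also [H-L-W], [F]). This accounts for one orbit in each simple Lie algebra. It remains to know whether contact geometry characterizes *all* nilpotent orbits, that is, whether every singular Fano contact variety is one of the examples above. Namikawa [N2] proved this when the section ring of $L$ is generated in degree 1.

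We show that one section suffices, provided the lines of $X$ are smooth. A *line* is a rational curve of $L$-degree 1.

**Theorem 0.1.** *Let $X$ be a Fano contact variety whose contact form is unique up to a scalar. Then $(X,L)$ is a finite covering of the closure of a projectivized nilpotent orbit if and only if:*

(H1) *$X$ has a nonzero contact vector field;*

(H2) *every line of $X$ is smooth.*

*In that case $\mathfrak g$ is simple, and $|L|$ defines a finite morphism, étale in codimension 1, onto some $\overline{\mathbf P\mathcal O}\subset\mathbf P(\mathfrak g)$.*

Both conditions are clearly necessary. Nothing is assumed about the dimension, the type of the singularities, or the rank or reductivity of $G$. The uniqueness of the contact form only serves to exclude products, as the next statement shows. Let $Y=\operatorname{Spec}\bigoplus_k H^0(X,L^k)$, and let $\mu:Y\to\mathfrak g^*$ be the moment map.

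**Theorem 0.2.** *Let $X$ be any Fano contact variety satisfying* (H2). *Then $\mathfrak g$ is semi-simple (possibly zero), and the base locus of $|L|$ is the fixed locus of $G$. The image of $\mu$ is the closure of a nilpotent orbit $\mathcal O$, and the map*
$$Y\longrightarrow\overline{\mathcal O}\times Y/\!/G$$
*is finite, surjective and étale in codimension 1.*

We do not prove that (H1) and (H2) always hold, so the singular problem is reduced to these two statements rather than solved. For smooth $X$, the smoothness of lines through a general point goes back to Kebekus [Ke1].

We use the smooth classification and the structure theory of symplectic singularities ([N-O], [X-Z], [O]). As in [B-W] and [ORSW], we study the extremal fixed components of a maximal torus. They must be shown to be points (§2). By induction this reduces to a $\mathbf C^*$-action with weights $-1,0,1$ on $L$ (§3). If $X$ is smooth along the extremal component, it is smooth everywhere (§4). Otherwise $X$ is covered by lines joining two singular strata (§5). By induction $L$ has sections on these strata, and we extend them to $X$ by linear interpolation along the lines (§6).

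## 1. Symplectic cones

(1.1) Let $(Y,\omega)$ be a variety with symplectic singularities [B2]. By [K] it has finitely many symplectic leaves, namely the components of its iterated singular strata, and the normalization of a leaf closure has symplectic singularities. The same holds for the closure of a component of the fixed locus, in a leaf, of a diagonalizable group of symplectic automorphisms: apply [BCG], Prop. 3.10, repeatedly to a finite subgroup with the same fixed locus. The form $\omega$ pulls back functorially under every morphism from a smooth variety [Ke2]. On a leaf this gives the symplectic form of the leaf [K].

(1.2) We need the following results of [X-Z] and [O]. A symplectic germ $(Y,y)$ has a canonical valuation. Its graded ring defines an affine symplectic variety $C$, which we call a *canonical cone*, graded so that $\omega$ has degree 1. There is a formal isomorphism $(Y,y)\cong(C,0)$ inducing the identity on graded rings.

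The manifold $U=C_{\rm reg}\smallsetminus0$ carries a hyperkähler cone metric, which can be chosen invariant under a given compact torus of graded automorphisms. Let $r$ be its radius, and put $\ell=\log\sum|h_i|^2$, where the $h_i$ generate the ideal of $C\smallsetminus U$. Then:

a) $r^2$ extends to a locally bounded plurisubharmonic function on $C$, and is comparable to a continuous proper homogeneous function;

b) holomorphic $p$-forms of degree $p/2$ are parallel;

c) for $B$ large, $e^{B\ell}$ has bounded gradient on $\{1\le r\le2\}$.

Property c) is the polynomial lower bound for the metric in [O], §2.3. We take the complex structures $J,K$ given by the polar decomposition of $\omega$, and denote the radial vector field by $E$.

The next statement is proved in [N-O] under additional hypotheses. We need it in general.

**Proposition 1.3.** *All degrees lie in $\frac12\mathbf Z$, and $E,IE,JE,KE$ integrate to an action of the group $\mathbf H^*$ of nonzero quaternions on $U$. The orbit map of $x\in U$ is a morphism $\varphi_x:\mathbf C^2\to C$ with $\varphi_x(e_1)=x$, which doubles degrees. The map $j:x\mapsto\varphi_x(e_2)$ extends to an antiholomorphic automorphism of $C$ preserving degrees.*

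*Proof.* The local orbits are flat complex surfaces [Sw]. The issue is whether they run into the singular locus.

Let $H$ be the function on $\mathbf R$ which vanishes on $[-A,\infty)$ and whose second derivative is the indicator function of $[-2A,-A]$. Put $T=(dd^cr^2)^{\dim C-1}$. On a log resolution, $dd^c\ell=[D]+\beta$ with $\beta$ smooth. We have $[D]\wedge T=0$, because $D$ is contracted in $C$. Hence, for a test function $\psi$,
$$\int\psi H''(\ell)\,d\ell\wedge d^c\ell\wedge T=\int H(\ell)\,dd^c\psi\wedge T-\int\psi H'(\ell)\,\beta\wedge T .$$
By the Chern–Levine–Nirenberg inequality, $\ell$ is locally integrable for the trace measure of $T$, so the right side is $o(A)$. The function $\chi_A=-H'(\ell)/A$ equals 0 for $\ell\ge-A$ and 1 for $\ell\le-2A$. Its Dirichlet energy on $\{1\le r\le2\}$ is therefore $o(1/A)$.

Consider $\exp(v)x$ for $v$ in the Euclidean plane spanned by $JE$ and $KE$. Suppose that the largest disc on which this is defined has radius at most 2. By c), this disc has a boundary point $v_0$ with
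$$B\,\ell(\exp(v)x)\le\log|v-v_0|+O(1).$$
For $A$ large, $v\mapsto\chi_A(\exp(v)x)$ thus vanishes on a fixed disc about 0, and equals 1 within distance $e^{-3BA}$ of $v_0$. Its energy is then at least $c(x)/A$, with $c(x)>0$. Each $\exp(v)$ is injective and volume preserving where it is defined. By the theorems of Fubini and Fatou, such points $x$ form a null set.

Let $f$ be a function of degree $d$. For almost every $x$, the function $f(\varphi_x(1,\zeta))$ is now entire and $O(|\zeta|^{2d})$, hence a polynomial of degree at most $2d$. If $2d\notin\mathbf Z$, then $f(\exp(v)x)=0$ for $|v|=\pi/2$, so $f=0$. The Taylor coefficients at $\zeta=0$ depend analytically on $x$, so $\varphi_x$ is a polynomial map for every $x\in U$.

Fix a unit vector $u$. The map $x\mapsto\varphi_x(u)$ is holomorphic for a rotated complex structure on $U$, and injective on a dense open set. It preserves $r^2$ almost everywhere, hence everywhere by plurisubharmonicity. Since $r^2$ is strictly plurisubharmonic on $U$, the fibres are discrete. As $C$ is normal, the map is a local isomorphism and takes values in $U$. This gives the action. For $u=e_2$ the map is antiholomorphic, and it extends to $C$ by normality. ∎

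Note that $\varphi_x^*T_U$ is trivialized by a parallel frame. Also, $j$ commutes with the compact tori of isometries preserving $\omega$, so it changes the sign of their weights.

(1.4) By b), the differentials of the functions of degree $\frac12$ are the parallel holomorphic 1-forms, and the Poisson pairing is non-degenerate on these. Hence $C=\mathbf C^{2k}\times S$, where $S$ has no function of degree $\frac12$ and $\mathbf C^{2k}$ corresponds to the leaf $Z$ through $y$.

Suppose that a torus acts on $(Y,y)$, rescaling $\omega$. The symplectic formal isomorphisms in (1.2) exist by Moser's argument and form a torsor under a prounipotent group. So one of them is equivariant, and by [B-M] it can be approximated by an equivariant analytic isomorphism. We write $Y\cong Z\times S$ near $y$, and call $S$ the *slice*. If the torus contracts $Y$ to $y$, we get an algebraic isomorphism $Y\cong C$.

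(1.5) Let $\nu$ be a nontrivial rational one-parameter group of graded symplectic automorphisms of $C$. We identify such groups with their weights on functions. Normalize $\nu$ so that $\max\nu/\deg=1$. Because of $j$, both
$$a=\deg-\nu\qquad\text{and}\qquad b=\deg+\nu$$
have nonnegative weights. The form $\omega$ has weight 1 for each.

Their fixed loci are the *source* $\Lambda=\Lambda^+$ and the *sink* $\Lambda^-$, and $j$ exchanges them. They are also the quotients of $C$ by $a$ and $b$. So they are normal and irreducible, and there are retractions $\pi^\pm:C\to\Lambda^\pm$.

If $a$ is integral and a leaf $Z$ meets $\Lambda$, the tangent weights of $Z$ along $\Lambda\cap Z$ are 0 and 1. Thus $\Lambda\cap Z$ is Lagrangian. Its attracting set in $Z$ is its cotangent bundle, and the contraction of $\omega$ with the generator of $a$ is the Liouville form.

For $p\in\Lambda\cap U$, the group $a$ acts on the plane $\varphi_p$ with weights 0 and 1. So the image of $(\pi^+,\pi^-)$ contains $(p,jp)$. The graph of $j$ is Zariski dense, hence *$(\pi^+,\pi^-):C\to\Lambda^+\times\Lambda^-$ is dominant if $\Lambda$ meets $U$.*

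(1.6) Suppose that $\mathbf C^*$ acts freely on a cone outside its vertex. An equivariant morphism from $\mathbf C^2$ to the cone which vanishes at $v\ne0$ factors through $\mathbf C^2/\mathbf Cv$, since the induced map on $\mathbf P^1$ has degree less than 1.

**Lemma 1.7.** *Assume that $C$ has no function of degree $\frac12$ and that $\Lambda\smallsetminus0\subset U$. Then the action with weights $2\deg$ is not free on $\Lambda\smallsetminus0$.*

*Proof.* If it is free, it is also free on $\Lambda^-\smallsetminus0$. For $p\in\Lambda\smallsetminus0$, let $A_p$ be the fixed locus of $\exp(2\pi ia)$ in $(\pi^+)^{-1}(p)$. This is a vector space of dimension $\dim\Lambda$ on which $a$ has weight 1, and it contains $\varphi_p(1,1)$. As in (1.5), $\pi^-:A_p\to\Lambda^-$ is dominant for general $p$.

By (1.6), a nontrivial zero would make this map invariant under a translation. So it induces a finite map $\mathbf P(A_p)\to\mathbf P\Lambda^-$ which pulls back a line bundle to $\mathcal O(1)$. This map has degree 1, hence is an isomorphism. So $C$ has functions of degree $\frac12$, a contradiction. ∎

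## 2. Torus actions on contact varieties

(2.1) The cone $Y=\operatorname{Spec}R$ over a Fano contact variety has symplectic singularities, $\omega$ has degree 1, and $\mathbf C^*$ acts freely on $Y\smallsetminus0$. Conversely every such *free cone* comes from a Fano contact variety. We put $\dim Y=2m$. We have $\mathfrak g=R_1$.

We also call *lines* the equivariant morphisms $\phi:\mathbf C^2\to Y$. By (1.6) the graded map $\phi\mapsto(\phi(e_1),\phi(e_2))$ has trivial zero fibre. So *the space of lines is finite over $Y\times Y$.* Condition (H2) passes to every free cone with a finite graded map to $Y$.

(2.2) Let $\lambda$ be a one-parameter subgroup of $G$. A fixed point of $\lambda$ in $X$ has an integral *level*, the weight of $\lambda$ on $L$ at that point. The levels at the two ends of an orbit are the extreme values of weight/degree among the eigenfunctions which do not vanish on it. Their difference is the degree of the orbit closure times the order of the stabilizer.

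A fixed point outside the source is the lower end of some orbit. Indeed, it has an invariant affine neighbourhood $\operatorname{Spec}A$ disjoint from the source. Then $A$ has elements of positive weight, and $\operatorname{Proj}A_{\ge0}\to\operatorname{Spec}A_0$ is surjective.

**Lemma 2.3.** *The grading of a free cone is the canonical one. In particular $G$ is reductive.*

*Proof.* Let $w_+$ and $-w_-$ be the extreme levels of a nontrivial $\lambda$. Both $w_\pm$ are positive, because of $j$. Apply (1.1) to the subgroup of order $w_+$ of $\lambda$, at a general point of the source. We get a free cone on which $\lambda$ acts nontrivially, with levels divisible by $w_+$. It has a negative level, so $w_-\ge w_+$. By symmetry $w_+=w_-=:w$.

By (1.4), the canonical grading differs from the given one by a rational one-parameter subgroup of $G$, say $\lambda/c$. If $\lambda$ is nontrivial, the symmetry $j$ gives $w/(1+w/c)=w/(1-w/c)$, which is absurd. Reductivity now follows from Matsushima's theorem for Ricci-flat cones [D-S]. ∎

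Consequently the maps $\varphi_x$ give a connected family of conics in $X_{\rm reg}$. One of them passes through each smooth point, and $T_X$ is ample on each.

We say that $Y$ is *pointed* if, for a general one-parameter subgroup of a maximal torus $T\subset G$, the source is a single point of $X$. The condition is empty if $T$ is trivial.

**Proposition 2.4.** *Let $Y$ be pointed and satisfy* (H2).

a) *The algebra $\mathfrak g$ is semi-simple, and $\mu^{-1}(0)=Y^G$.*

b) *For each simple factor $\mathfrak g_i$ there is a unique leaf $M_i$ which $\mu$ maps isomorphically onto the minimal orbit of $\mathfrak g_i$. A closed $G$-stable cone which meets a source $\Lambda$ outside 0 contains some $M_i$ meeting $\Lambda$.*

*Proof.* Let $P$ be the convex hull of the ratios ($T$-weight)/degree. The source attached to a vertex of $P$ is a normal free cone of dimension 1, so its ring is $\mathbf C[e]$ with $e\in\mathfrak g$. Thus the vertices of $P$ are roots. Since $T$ acts faithfully, $\mathfrak g$ is semi-simple.

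Let $\theta$ be a long root of a simple factor, and $e$ its root vector. The source of $\theta^\vee$ is a point $z$ of level 2, with attracting set $X_e=\{e\neq0\}$.

We claim that *if $h\in\mathcal O(X_e)$ has weight $-1$, then $eh\in\mathfrak g$.* Let $p/q>0$ be the least ratio for which $e^ph^q$ is regular on $Y$. This function has degree $p$ and weight $2p-q$, and it does not vanish on some component of $\{e=0\}$. The levels on that component are at most 1. So $p\le q$, which proves the claim.

Let $y$ be a fixed point of level 1. By (2.2) an orbit joins $y$ to $z$, and its closure is a line. By (H2) this line is smooth at $z$, so some $h$ of weight $-1$ is nonzero on it. Then $eh$ does not vanish at $y$. The same holds for $-\theta$. Therefore the fixed points in the base locus all have level 0, and $\theta^\vee$ acts trivially on $\mu^{-1}(0)$. The conjugates of these coroots generate $G$, whence a).

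Let $M_i$ be the cone over $Gz$, without its vertex. The stabilizer of $z$ is parabolic, so $\mu$ identifies $M_i$ with a minimal orbit. The group $2\deg-\theta^\vee$ acts on the cotangent space of the leaf through $z$ with weights $0,1,2$. The spaces of weight 0 and 2 are dual and have dimension 1. By the claim, the space of weight 1 is spanned by the part of $\mathfrak g$ of $\theta^\vee$-weight 1. So the leaf has the dimension of $M_i$, and equals it.

Finally, take a closed $G$-stable cone meeting the source of $\lambda$, and consider its points of highest level for a general perturbation of $\lambda$. They lie in $\Lambda$ and are eigenvectors of a Borel subgroup, with nonzero weight. By a) this weight is a highest root, so they lie in some $M_i$. This also gives uniqueness. ∎

**Corollary 2.5.** *Theorems 0.1 and 0.2 hold when $Y$ is pointed.*

*Proof.* By 2.4 a) the graded map $Y\to\mathfrak g^*\times Y/\!/G$ has trivial zero fibre. So $R$ is finite over the Poisson subalgebra $A$ generated by $\mathfrak g$ and $R^G$. A homogeneous invariant polynomial on $\mathfrak g^*$ of positive degree commutes with $A$, hence with $R$, and so vanishes on $Y$. Thus $\mu(Y)$ is dense in a nilpotent orbit closure $\overline{\mathcal O}$. The general $G$-orbit has dimension $\dim\mathcal O$, so the finite map $Y\to\overline{\mathcal O}\times Y/\!/G$ is surjective.

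A ramification divisor would be preserved by the Hamiltonian flows of $A$. The functions in $A$ would then be constant on its characteristic curves, contradicting finiteness. This proves Theorem 0.2.

The Liouville form of each simple factor of $\mathcal O$ pulls back to a section of $\Omega^1\otimes L$ on $X_{\rm reg}$. Since $K_X=L^{-m}$, a general section of this bundle is a contact form. So if the contact form is unique and $\mathfrak g\neq0$, there is only one factor and $Y/\!/G$ is a point. ∎

## 3. Reduction to a circle action

It remains to prove the following.

**Theorem 3.1.** *A free cone satisfying* (H2) *is pointed.*

We argue by induction on the dimension, and first deal with finite quotients.

**Lemma 3.2.** *Let $Y=Y'/\Gamma$, where $Y$ and $Y'$ are free cones satisfying* (H2) *and $\Gamma$ is a finite group of graded symplectic automorphisms. If $Y'$ is pointed, so is $Y$.*

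*Proof.* We may assume that $\Gamma$ is simple. Since $Y$ is free, an element of $\Gamma$ which preserves a ray of $Y'$ fixes it pointwise. By [St], each $\gamma\in\Gamma$ preserves a Borel subgroup of $G'$ and a maximal torus in it.

Suppose that $\gamma$ permutes $n\ge2$ simple factors of $\mathfrak g'$ cyclically, with highest roots $\theta_i$. By 2.4 the source $\Lambda$ of $\sum\theta_i^\vee$ is a normal toric variety, finite over $\mathbf C^n$. The trace of $\gamma$ on its functions of degree $k$ is nonzero exactly when the weight $\frac kn\sum\theta_i$ occurs. Since $\mathbf C^*$ acts freely on $(\Lambda\smallsetminus0)/\gamma$, this trace is a polynomial in $k$ for $k$ large. So the weight occurs for all large $k$, and by normality for $k=1$. But it is not a root, a contradiction.

Thus $\Gamma$ preserves each simple factor. If $\gamma$ acts on a factor by an inner automorphism, it fixes all the long root vectors, by 2.4 b). The order of this automorphism then divides 1, 2 or 3, according to the type of the factor. So the image of $\Gamma$ in $\operatorname{Aut}(\mathfrak g')$ is solvable, hence cyclic.

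We have $\mathfrak g=\mathfrak g'^{\,\Gamma}$. By [St], a general one-parameter subgroup of a maximal torus of $G$ is regular in $G'$. It therefore attains its maximum on a single root. Its source is a point in $X'$, hence also in $X$. ∎

(3.3) The algebraic fundamental group of $Y_{\rm reg}$ is finite [N1]. So there is a largest quasi-étale covering of $Y$ to which the grading lifts, and it is Galois. By Lemma 3.2 we may assume that *$Y$ has no nontrivial such covering.*

Suppose that $Y$ is not pointed. Let $\Lambda$ be a general source of dimension at least 2, and $\theta$ its weight. Since $G$ is reductive,
$$h^0(\mathbf P\Lambda,L)\le1.\tag{$*$}$$
Apply (1.1) to $\ker\theta\subset T$ at a general point of $\Lambda$. We obtain a free cone whose source is finite and birational over $\Lambda$, hence equal to it. If this cone had smaller dimension than $Y$, the induction hypothesis and 2.4 a) would make $L$ globally generated on $\mathbf P\Lambda$, contrary to $(*)$.

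Therefore $T=\mathbf C^*$, its levels lie in $\{-1,0,1\}$, and $\Lambda^\pm$ meet $Y_{\rm reg}$ and have dimension $m\ge2$. The actions $a$ and $b$ of (1.5) are integral, and $a(-1)=b(-1)$. Looking at the lower end of an orbit shows that *the stabilizers of $a$ outside $\Lambda$ lie in $\{\pm1\}$.* In the rest of the paper we derive a contradiction.

## 4. The case of a smooth source

**Proposition 4.1.** *The set $\Lambda\smallsetminus0$ meets the singular locus of $Y$.*

*Proof.* Suppose not. The variety $X$ is singular: otherwise it is a projectivized minimal orbit by [OAI], and $Y$ is pointed. A leaf closure on which $T$ acts nontrivially meets $\Lambda\smallsetminus0$. So $T$ fixes every singular point.

Write $Y\cong Z\times S$ near a singular point $y\neq0$. Let $\lambda$ denote the action of $T$ on $S$, and normalize it as in (1.5): $\nu=\delta\lambda$, with source $\Lambda_S$. The points of $\Lambda_S\smallsetminus0$ are smooth. Their orbits go from level 0 to level 1, so $\lambda$ acts freely on them. Hence $\delta\in\frac12\mathbf Z$, and $\delta\ge1$ by Lemma 1.7.

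Let $f$ be a function of degree $k$ on $\Lambda^-$. It has $T$-weight $-k$, so its weights for $\deg_S-\nu$ are at least $2\delta k\ge2k$. Take $x=(y,s)$ with $s\in\Lambda_S\smallsetminus0$. The tangent weights of $\deg_S-\nu$ at $x$ lie in $[0,1]$, and the weight 1 occurs $\dim\Lambda_S<m$ times. Thus $f$ vanishes to order at least $2k$ at $x$, and its term of order $2k$ involves only the coordinates of weight 1.

This term is nonzero if $f\ne0$, because the conics through $[x]$ sweep out $X$. So the ring of $\Lambda^-$ embeds in a polynomial ring in fewer than $m$ variables. This is impossible. ∎

## 5. Secant lines

(5.1) Write $Y\cong Z\times S$ near a singular point $q\in\Lambda\smallsetminus0$. Then $a$ acts on $S$ as in (1.5), with source $\Lambda_S\ne0$. On $j\Lambda_S$ it acts with weights $2\deg$. By (3.3), *the degrees of the functions which do not vanish at a given point of $\Lambda_S\smallsetminus0$ generate $\mathbf Z$ or $\frac12\mathbf Z$.*

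For a line $\phi$ we put $z_i=\phi(e_i)$ and $x=\phi(e_1+e_2)$.

**Proposition 5.2.** *There are leaves $Z_1,Z_2$ in the singular locus, of dimensions $2m_1,2m_2$, each meeting $\Lambda^+$ and $\Lambda^-$ outside 0, and an irreducible closed $T$-stable cone $\mathcal M$ of lines with $z_i\in\overline Z_i$, such that:*

a) *$\dim\mathcal M=m+m_1+m_2$, the map $x:\mathcal M\to Y$ is dominant, and $x^*\omega=z_1^*\omega+z_2^*\omega$;*

b) *the maps $(\pi^\pm z_1,\pi^\pm z_2):\mathcal M\to\Lambda_1^\pm\times\Lambda_2^\pm$ are dominant, where $\Lambda_i^\pm=\Lambda^\pm\cap\overline Z_i$.*

*Proof.* **One line.** Choose $q$ in a leaf of maximal dimension among the singular leaves meeting $\Lambda\smallsetminus0$. Then $\Lambda_S\smallsetminus0\subset S_{\rm reg}$. By Lemma 1.7 and (5.1), $a(-1)$ fixes a point of $j\Lambda_S\smallsetminus0$. So the fixed locus of the antisymplectic involution $a(-1)$ in $Y_{\rm reg}$ has a component $\Sigma$ not contained in $\Lambda^+\cup\Lambda^-$. It has dimension $m$.

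For a general $x_0\in\Sigma$, the formula
$$\phi_0(t_1,t_2)=b(\sqrt{t_1})\,a(\sqrt{t_2})\,x_0$$
defines a line with endpoints $\pi^\pm x_0$. These are nonzero by (1.6). Let $Z_1,Z_2$ be their leaves. By the local product structure, $\Sigma$ dominates $\Lambda_1^+$ and $\Lambda_2^-$. By (1.5) applied to the normalization of $\overline Z_i$, both $\Lambda_i^\pm$ have dimension $m_i$, so both meet $Z_i$.

**Its deformations.** Near the first endpoint, $X$ is $a$-equivariantly isomorphic to $V\times S$, with $V$ smooth and $\dim S=2c$, where $c=m-m_1$. The line is $u\mapsto(v_0,a(\sqrt u)s_0)$. Choose an $a(-1)$-stable hypersurface of $S$ through $s_0$, transverse to the orbit. It has $c-1$ even coordinates $y$ and $c$ odd coordinates $n$. The map
$$(v,y,n,u)\longmapsto\bigl(v,\ a(\sqrt u)(y,\sqrt u\,n)\bigr)$$
is holomorphic, and it is a local isomorphism for $u\ne0$. It sends $\{u=0\}$ into $V\times0$, because $x_0$ is general. The volume form of $S$ has $a$-weight $c$, so the Jacobian vanishes to order $c-1$ along $u=0$.

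Do the same at the other end, and glue these two charts to a neighbourhood of the rest of the line. We obtain a complex manifold $\hat X\to X$ containing a lift $\mathbf P^1$ of the line, of anticanonical degree
$$m-(m-m_1-1)-(m-m_2-1).$$
The deformations of $\mathbf P^1\to\hat X$ have dimension at least this number plus $2m-1$. Keeping 0 and $\infty$ on the two divisors $u=0$ costs two conditions, and lifting to $Y$ adds one parameter. So the variety of lines with $z_i\in\overline Z_i$ has a component $\mathcal M\ni\phi_0$ of dimension at least $m+m_1+m_2$.

**Proof of a).** The pull-back of $\omega$ under $\phi\mapsto\phi(t)$ is regular and homogeneous of degree 1 in $t\in\mathbf C^2$, hence linear. This gives $x^*\omega=z_1^*\omega+z_2^*\omega$. Since $\mathcal M$ is finite over $\overline Z_1\times\overline Z_2$, the right side has rank at least $2\dim\mathcal M-2m_1-2m_2\ge2m$. So equality holds, and $x$ is dominant.

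**Proof of b).** Let $\Sigma'\subset\Lambda^+\times\Lambda^-$ be the set of pairs joined by a line. By the finiteness in (2.1), such a line is $T$-stable, so $a(-1)$ fixes it pointwise. Hence $\dim\Sigma'=m$, and near the endpoints of $\phi_0$ the set $\Sigma'$ coincides with the image of $\Sigma$.

The lines of $\mathcal M$ with $z_1\in\Lambda$ form a family of dimension at least $m+m_2$ at $\phi_0$. For each of them $(z_1,\pi^-z_2)\in\Sigma'$: apply $b(t)$, rescale $e_1$, and let $t\to0$. The fibres of $\pi^-$ on $Z_2$ are vector spaces of dimension $m_2$. So the pairs $(z_1,z_2)$ are dense in a vector bundle over the image of $\Sigma$. By (1.5), $\pi^+$ maps a general fibre of $\pi^-$ dominantly to $\Lambda_2^+$. This proves b) for $\pi^+$, and the other case is symmetric. ∎

Let $Y_i$ be the normalization of $\overline Z_i$. Its source $\tilde\Lambda_i$ is the normalization of $\Lambda_i=\Lambda_i^+$. Given functions $f_i$ of degree 1 on $\tilde\Lambda_i$, regard them as functions on $Y_i$ and put
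$$\tilde f=f_1(z_1)+f_2(z_2)\in\mathbf C(\mathcal M).$$
By b), $\tilde f$ determines the pair $(f_1,f_2)$. The following lemma plays the role of Hwang's descent argument in the smooth case (see [F], §3).

**Lemma 5.3.** *If $\tilde f$ is algebraic over $\mathbf C(\Lambda)$, it is a regular function of degree 1 on $\Lambda$.*

*Proof.* Let $\mathcal L^-$ be the closure of the family of lines $\pi^-\phi$, for $\phi\in\mathcal M$. It is finite and surjective over $\Lambda_1^-\times\Lambda_2^-$. Use (1.5) to write $x,z_1,z_2$ as covectors $\xi,\xi_1,\xi_2$ on the sinks. Contracting 5.2 a) with the generator of $b$ shows that $\xi$ and $(\xi_1,\xi_2)$ have the same pull-back to $\mathcal L^-$. So $(\xi_1,\xi_2)$ is linear in $\xi$, with coefficients in $\mathbf C(\mathcal L^-)$. By a dimension count, the coordinates of $\xi$ are algebraically independent over this field.

Each $f_i$ has $b$-weight 2, so $\tilde f$ is a quadratic polynomial in $\xi$. Since $\tilde f$ is algebraic over $\mathbf C(Y)=\mathbf C(\Lambda^-)(\xi)$, its coefficients are algebraic over $\mathbf C(\Lambda^-)$. Hence the conjugates of $\tilde f$ are regular and unramified along every divisor of $Y$ which dominates $\Lambda^-$. By hypothesis the same holds along every divisor which dominates $\Lambda^+$.

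The polar and branch divisors are $T$-stable cones. Any such divisor $D$ meets one of the conics of §2, so it has positive degree on all of them. In particular it meets $\varphi_p$ for general $p\in\Lambda$. Then $p\in\pi^+(D)$ or $jp\in\pi^-(D)$, so $D$ dominates $\Lambda^+$ or $\Lambda^-$.

Thus $\tilde f$ is regular on a quasi-étale covering of $Y$. The grading lifts to this covering because $\tilde f$ has degree 1. By (3.3) the covering is trivial. ∎

## 6. Interpolation

We say that functions $f_1,f_2$ on open subsets of $\tilde\Lambda_1,\tilde\Lambda_2$ *match* if they agree on $\tilde\Lambda_1\times_\Lambda\tilde\Lambda_2$. On a cone with homogeneous generators $h$, we put $\|s\|=\max|h(s)|^{1/\deg h}$. For $\tau>0$ we write $\tau\cdot s$ for the dilation which multiplies this norm by $\tau$.

**Lemma 6.1.** *Let $\Lambda_S$ be as in* (5.1)*. There is a constant $c$ such that every holomorphic disc $\gamma$ in the unit ball of $\Lambda_S$ satisfies $\|\gamma(t)\|\le c\,(\|\gamma(0)\|+|t|)$.*

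*Proof.* First let $\gamma$ be a nonconstant germ with $\gamma(0)=0$, and put $\rho=\min\operatorname{ord}(h\circ\gamma)/\deg h$. The point $\lim t^{-\rho}\cdot\gamma(t)$ is nonzero, and $\rho\deg h$ is an integer for every $h$ not vanishing there. By (5.1), $\rho$ is an integer. So $\operatorname{ord}(h\circ\gamma)\ge\deg h$.

In general write $h\circ\gamma=\sum c_{h,i}t^i$, and let $\delta$ be the maximum of $|c_{h,i}|^{1/(\deg h-i)}$ over $i<\deg h$. It suffices to show that $\delta=O(\|\gamma(0)\|)$. The discs $\delta^{-1}\cdot\gamma(\delta t)$ have all their coefficients bounded by 1. If the estimate failed, a limit of these discs would pass through 0 and have a nonzero coefficient with $i<\deg h$. ∎

**Lemma 6.2.** *Let $q\in\Lambda_1\cap\Lambda_2$ be nonzero, and let $\Lambda_{S,i}\subset\Lambda_S$ be the slice of $\Lambda_i$ at $q$. Every function of non-integral degree vanishes on $\Lambda_{S,i}$.*

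*Proof.* Let $s\in\Lambda_{S,1}$ be nonzero, and put $p_\tau=(q,\tau\cdot s)$. By 5.2 b) and (2.1), there is a line $\phi$ in $\Lambda$ with $\phi(e_1)=p_\tau$ and $\phi(e_2)=q$. Put
$$\varepsilon=\|\phi(e_1-e_2)\|,\qquad\gamma_\tau(t)=\phi\bigl(e_2+t(e_1-e_2)/\varepsilon\bigr).$$
Then $\gamma_\tau(0)=q$ and $\gamma_\tau(\varepsilon)=p_\tau$.

By (2.1), the $\gamma_\tau$ converge along a sequence $\tau\to0$ to a nonconstant affine line. By (H2) this limit is injective, and immersive at 0. Hence $\varepsilon$ is bounded by a multiple of the distance from $p_\tau$ to $q$. That distance is $O(\tau)$, since all degrees on $S$ are at least 1.

If $h$ has degree $d$, Lemma 6.1 and the Schwarz lemma give
$$\tau^dh(s)=h(\gamma_\tau(\varepsilon))=O(\tau^{\lceil d\rceil}).$$
So $h(s)=0$ if $d\notin\mathbf Z$. The case $i=2$ is symmetric. ∎

**Lemma 6.3.** *The matching pairs of degree 1 form a space of dimension at least 2.*

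*Proof.* A *stratum* of a source is its intersection with a nonzero leaf. We call it *closed* if it is closed outside the vertex. For free cones of smaller dimension satisfying (H2), Proposition 2.4 shows that the closed strata are the intersections with the $M_i$, which are cones over flag varieties. It also shows that functions of degree 1 on the closed strata can be prescribed arbitrarily, and extend uniquely to the source.

Each component of $\tilde\Lambda_1\times_\Lambda\tilde\Lambda_2$ is covered by the source of such a cone. Indeed, its general point lies over some leaf $Z$, and $Y_1\times_YY_2$, with its reduced structure, is étale over $Z$. We take the normalized closure of the relevant component.

Let $Y'$ be one of these cones, or one of the $Y_i$. Near a point of its source lying over $q\in\Lambda_1\cap\Lambda_2$, we have $Y'\cong Z\times S'$, where $Z$ is the leaf of $q$. If the leaf of $Y'$ were larger than $Z$, then $S'$ would have two conjugate functions of degree $\frac12$. One of them would have $a$-weight 0, which contradicts Lemma 6.2.

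So over $\Lambda_1\cap\Lambda_2$ the strata of $Y'$ are étale over those of $\Lambda$. In particular closed strata map onto closed strata. They do so isomorphically, since a flag variety has $\chi(\mathcal O)=1$.

Now choose a function of degree 1 on each closed stratum of $\Lambda$ contained in $\Lambda_1\cap\Lambda_2$, and pull it back to $\tilde\Lambda_1$ and $\tilde\Lambda_2$. Choose arbitrary functions on the other closed strata of the $\tilde\Lambda_i$. Let $f_1,f_2$ be the extensions. On each cone covering the fibre product, $f_1-f_2$ vanishes on all closed strata, hence identically. So $f_1$ and $f_2$ match.

Suppose that these choices form a space of dimension at most 1. Then all closed strata of $\tilde\Lambda_1$ and $\tilde\Lambda_2$ lie over a single ray $N$. Let $x_1,\dots,x_n$ be the corresponding functions on $\tilde\Lambda_1$. They are root vectors in distinct simple factors, so $\tilde\Lambda_1$ is a toric variety, finite over $\mathbf C^n$.

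Along the first ray, the grading of the slice defines a valuation $v$ on $Y_1$, which the Poisson bracket lowers by at most 1. By Lemma 6.2 it takes integral values on the functions on $\tilde\Lambda_1$. For $k\ge2$, both $x_k$ and the opposite root vector $y_k$ have positive valuation. Since $\{x_k,\{x_k,y_k\}\}$ is a nonzero multiple of $x_k$, we get $v(x_k)+v(y_k)\le2$. So $v(x_k)=1$.

For an eigenfunction $\prod x_k^{c_k}$, both $\sum c_k$ and $\sum_{k\ge2}c_k$ are therefore integers. So $c_1$ is an integer, and likewise every $c_k$. Thus $\tilde\Lambda_1=\mathbf C^n$.

If $n\ge2$, we obtain a line passing twice through the point $\mathbf PN$, contrary to (H2). So $\Lambda_1=N$, and similarly $\Lambda_2=N$. By (H2) again, the lines $\pi^+\phi$ then lie in $N$. But they sweep out $\Lambda$, which has dimension at least 2. ∎

**Lemma 6.4.** *Let $q\in\Lambda_1\cap\Lambda_2$ be nonzero. Let $\gamma_n$ be a bounded sequence of holomorphic discs in $\Lambda$ with $\gamma_n(0)\to q$, and let $\varepsilon_n\to0$. Suppose that $p_{1,n}\in\tilde\Lambda_1$ lies over $\gamma_n(0)$ and $p_{2,n}\in\tilde\Lambda_2$ lies over $\gamma_n(\varepsilon_n)$. For any uniformly bounded sequence of matching holomorphic pairs $(f_{1,n},f_{2,n})$ over a neighbourhood of $q$,*
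$$f_{1,n}(p_{1,n})-f_{2,n}(p_{2,n})=O(\varepsilon_n).$$

*Proof.* We use descending induction on the dimension of the leaf of $q$. We may pass to subsequences, and we drop the index $n$.

Write $\gamma=(w,s)$ in $Z\times S$. Over $s=0$ the two functions agree with a single function of $w$. Subtracting it changes the difference by $O(\varepsilon)$. After this subtraction, $f_i=O(\|s\|)$ by Lemma 6.2. Put $\delta=\|s(0)\|$. If $\delta=O(\varepsilon)$, Lemma 6.1 gives the result.

Otherwise we may assume that $\varepsilon/\delta\to0$. Fix a small $\eta>0$ and put
$$\gamma'(t)=\bigl(w(\delta t),\ (\eta/\delta)\cdot s(\delta t)\bigr),\qquad f_i'(w,s)=\delta^{-1}f_i\bigl(w,(\delta/\eta)\cdot s\bigr).$$
The discs $\gamma'$ are bounded by Lemma 6.1, and the pairs $(f_1',f_2')$ are bounded and match. The points $\gamma'(0)$ and $\gamma'(\varepsilon/\delta)$ have a common limit $(q,s')$ with $s'\ne0$. This limit lies in $\Lambda_1\cap\Lambda_2$, in a leaf of larger dimension. By induction the difference for the $f'_i$ is $O(\varepsilon/\delta)$, as required. ∎

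(6.5) *End of the proof of Theorem 3.1.* Let $\mathcal L$ be the normalization of the closure of the family of lines $\pi^+\phi$, for $\phi\in\mathcal M$. It is an affine variety, finite over $\tilde\Lambda_1\times\tilde\Lambda_2$. It dominates $\Lambda$ through the evaluation $x$ at $e_1+e_2$.

Let $(f_1,f_2)$ be a matching pair of degree 1. Then $\tilde f$ is a regular function on $\mathcal L$. We claim that it is bounded on each fibre of $x$.

Take a sequence of lines $\phi$ in one fibre, with endpoints $p_1,p_2$, such that $\varepsilon^{-1}=\max\|p_i\|$ tends to infinity. By (2.1) the discs
$$\gamma(t)=\phi\bigl(\varepsilon e_1-t(e_1+e_2)\bigr)$$
are bounded. The points $\gamma(0)=\varepsilon p_1$ and $\gamma(\varepsilon)=-\varepsilon p_2$ therefore have a common nonzero limit along a subsequence. Lemma 6.4 gives
$$\varepsilon\tilde f(\phi)=f_1(\varepsilon p_1)-f_2(-\varepsilon p_2)=O(\varepsilon),$$
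which proves the claim.

The fibres are affine, so $\tilde f$ is locally constant on them. Hence $\tilde f$ is algebraic over $\mathbf C(\Lambda)$, and by Lemma 5.3 it is a section of $L$ on $\mathbf P\Lambda$. Lemma 6.3 now gives $h^0(\mathbf P\Lambda,L)\ge2$, contradicting $(*)$. This proves Theorem 3.1, and with Corollary 2.5 it proves Theorems 0.1 and 0.2. ∎

## References

[B1] A. Beauville: *Fano contact manifolds and nilpotent orbits*. Comment. Math. Helv. **73** (1998).

[B2] A. Beauville: *Symplectic singularities*. Invent. Math. **139** (2000).

[BCG] E. Brakkee, C. Camere, A. Grossi, L. Pertusi, G. Saccà, S. Viktorova: *Irreducible symplectic varieties via relative Prym varieties*. arXiv:2404.03157.

[B-M] E. Bierstone, P. Milman: *Invariant solutions of analytic equations*. Enseign. Math. **25** (1979).

[B-W] J. Buczyński, J. Wiśniewski: *Algebraic torus actions on contact manifolds*. J. Differential Geom. **121** (2022).

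[D-S] S. Donaldson, S. Sun: *Gromov–Hausdorff limits of Kähler manifolds and algebraic geometry, II*. J. Differential Geom. **107** (2017).

[F] B. Fu: *The classification of Fano contact manifolds revisited*. arXiv:2611.01423.

[H-L-W] Z. Hu, K. Liu, X. Wan: *Transverse rational curves and the homogeneity of contact Fano manifolds*. arXiv:2610.38736.

[K] D. Kaledin: *Symplectic singularities from the Poisson point of view*. J. Reine Angew. Math. **600** (2006).

[Ke1] S. Kebekus: *Lines on contact manifolds*. J. Reine Angew. Math. **539** (2001).

[Ke2] S. Kebekus: *Pull-back morphisms for reflexive differential forms*. Adv. Math. **245** (2013).

[N1] Y. Namikawa: *Fundamental groups of symplectic singularities*. arXiv:1301.1008.

[N2] Y. Namikawa: *A characterization of nilpotent orbit closures among symplectic singularities*. Math. Ann. **370** (2018).

[N-O] Y. Namikawa, Y. Odaka: *Canonical torus action on symplectic singularities*. arXiv:2503.15791.

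[O] Y. Odaka: *Symplectic singularity as hyperKähler cone*. arXiv:2610.35510.

[OAI] OpenAI: *Contact Fano manifolds and the LeBrun–Salamon conjecture*. Preprint (September 2026).

[ORSW] G. Occhetta, E. Romano, L. Solá Conde, J. Wiśniewski: *High rank torus actions on contact manifolds*. Selecta Math. **27** (2021).

[S] R. Śmiech: *Singular contact varieties*. arXiv:2212.07930.

[St] R. Steinberg: *Endomorphisms of linear algebraic groups*. Mem. Amer. Math. Soc. **80** (1968).

[Sw] A. Swann: *HyperKähler and quaternionic Kähler geometry*. Math. Ann. **289** (1991).

[X-Z] C. Xu, Z. Zhuang: *Stable degeneration, non-degenerate forms, and Kaledin's conjecture*, with an appendix by H. Guenancia. arXiv:2606.02401.
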